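\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Dav}{\mathsf{D}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Multi-wise Davenport constants with arbitrary weights]{Multi-wise Davenport constants with arbitrary weights: a Hamming-type bound and its optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite abelian group, let $W\subset\Z$ be a set of weights, and let $e$ be the least number of weights whose sum is divisible by the exponent of $G$. We prove that the $m$-wise Davenport constant of $G$ with weights $W$ is at most $es(m-1+|G|^{1/s})$ for all positive integers $m$ and $s$. For large groups and large $m$ this gives about $e\,m\log|G|/\log m$. It extends to all groups, all weights and all $m$ the asymptotic upper bound of Marchan, Ordaz, Santos, and Schmid for elementary $p$-groups with full weights, where $e=2$. Then, we show that the factor $e$ is best possible for every $e$: the bound is asymptotically attained when $m$ grows faster than every power of $\log|G|$. When instead the rank tends to infinity first, it is attained up to a factor $2$, and up to a factor $4$ by elementary $p$-groups.
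\end{abstract}

\maketitle

\section{Introduction}

Let $(G,+)$ be a finite abelian group. Its Davenport constant $\Dav(G)$ is the least length that forces a sequence over $G$ to contain a non-empty subsequence with sum $0$. Asking for $m$ disjoint such subsequences leads to the multi-wise constants $\Dav_m(G)$, which Halter-Koch \cite{HK} introduced for an application in factorization theory. If moreover each chosen term is multiplied by a weight from a given set $W\subset\Z$, as in the work of Adhikari et al.\ \cite{ACFKP}, one arrives at the constants $\Dav_{W,m}(G)$ that are the subject of this paper.

Marchan, Ordaz, Santos, and Schmid \cite{MOSS} obtained two results on the growth of these constants in $m$. The first one \cite[Theorem 3.2]{MOSS} holds for all $G$ and $W$. It states that $\Dav_{W,m}(G)$ is eventually an arithmetic progression, whose difference $\e_W(G)$ is the least number of weights with sum divisible by the exponent of $G$. The second one \cite[Proposition 7.3 and Theorem 7.6]{MOSS} concerns groups that are large compared to $m$, and it is restricted to elementary $p$-groups and the full set of weights $A=\{1,\dots,p-1\}$. It states that, as $m$ tends to infinity,
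\begin{equation}
\label{eq_moss}
\log p\,\frac{m}{\log m}\lesssim\limsup_{r\to\infty}\frac{\Dav_{A,m}(C_p^r)}{r}\lesssim 2\log p\,\frac{m}{\log m}.
\end{equation}
The case $p=2$ is due to Plagne and Schmid \cite{PS}, building on Cohen and Z\'emor \cite{CZ}; for later work, mainly on $m=2$, see \cite{BSS}. The reason for the restriction is that the fully weighted zero-subsums form a linear code, to which the Hamming bound applies. For general weights, the difference of two equal subsums is not a weighted zero-subsum, and this argument breaks down.

In the present paper we remove the restriction. It turns out that the factor $2$ in \eqref{eq_moss} is the invariant $\e_W(G)$ from the first result. For every $G$, every non-trivial $W$, and every $m\ge 2$ we show that
\begin{equation}
\label{eq_main}
\Dav_{W,m}(G)\le\left(1+\frac{1}{\log m}\right)\e_W(G)\,m\left\lceil\frac{\log|G|}{\log(m/\log m)}\right\rceil .
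\end{equation}
We also show that, for each value of $\e_W(G)$, there are groups and weights for which this is asymptotically an equality.

We mention some related work. For $W=\{1\}$ there are strong recent bounds in terms of the rank. Wang \cite{Wang} proved $\Dav(G)\le\frac{16}{5}r\exp(G)$ for groups of rank $r$, and Han and Zhang \cite{HZ} proved that any $4^rn$ elements of $C_n^r$ include $n$ with sum $0$. For general weights, the closest work is on sunflowers. Put $e=\e_W(G)$. If $e$ index sets of size $s$ have the same sum and form a sunflower, then their petals yield a weighted zero-subsum of length at most $es$. The sunflower bound of Alweiss, Lovett, Wu, and Zhang \cite{ALWZ} gives nothing in the range of \eqref{eq_moss}, where $s$ is proportional to the length of the sequence. Recently Buci\'c, He, and Lee \cite{BHL} proved the Erd\H{o}s--Szemer\'edi sunflower conjecture and applied it to equal subset sums, and a proof of the Erd\H{o}s--Rado conjecture has been announced by OpenAI (see the account in \cite{SF}). The latter would give another proof of Corollary \ref{cor_limit}, the limiting form of \eqref{eq_main} for fixed $e$. Our argument is elementary and independent of these works. It is explicit and uniform in $e$, and it gives an inequality that is stronger than what the Erd\H{o}s--Rado problem can yield in this way (see the end of Section \ref{sec_upper}).

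The paper is arranged as follows. Section \ref{sec_prel} fixes the notation. In Section \ref{sec_upper} we prove an analogue of the Hamming bound for arbitrary weights and deduce \eqref{eq_main}. In Section \ref{sec_sharp} we combine BCH codes with a suitable pair of weights to show that \eqref{eq_main} is sharp when $m$ grows faster than every power of $\log|G|$. In Section \ref{sec_rank} we return to the order of limits in \eqref{eq_moss}. There we show that \eqref{eq_main} is sharp up to a factor $2$ for each value of $\e_W(G)$, and up to a factor $4$ if only elementary $p$-groups are allowed. We do not close the gap in \eqref{eq_moss} itself; the obstacle is explained at the end of the paper.

\section{Preliminaries}
\label{sec_prel}

Our notation follows \cite{MOSS}. We write $\N$ for the positive integers, $\N_0=\N\cup\{0\}$, and $\log$ for the natural logarithm. The relation $f\lesssim g$ means $\limsup f/g\le 1$. By $C_n$ we denote a cyclic group of order $n$, and by $\exp(G)$ the exponent of $G$. The letter $e$ always stands for an integer.

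Let $W\subset\Z$ be non-empty and let $S=g_1\dots g_n$ be a sequence over $G$. A $W$-weighted zero-subsum of $S$ consists of a non-empty set $I\subset\{1,\dots,n\}$ and weights $w_i\in W$, for $i\in I$, with $\sum_{i\in I}w_ig_i=0$. Its length is $|I|$, and zero-subsums are disjoint if their index sets are.

\begin{definition}
Let $d,m\in\N$.
\begin{enumerate}
\item $\Dav_{W,m}(G)$ is the least $n$ such that all sequences over $G$ of length at least $n$ have $m$ disjoint $W$-weighted zero-subsums.
\item $\s_{W,\le d}(G)$ is the least $n\in\N\cup\{\infty\}$ such that all sequences over $G$ of length at least $n$ have a $W$-weighted zero-subsum of length at most $d$.
\item $\e_W(G)$ is the least $e\in\N$ such that $\exp(G)$ divides $w_1+\dots+w_e$ for some, not necessarily distinct, $w_1,\dots,w_e\in W$.
\end{enumerate}
\end{definition}

The set $W$ is called non-trivial if it contains no multiple of $\exp(G)$. In this case $2\le\e_W(G)\le\exp(G)$. We have $\e_A(C_p^r)=2$ and $\e_{\{1\}}(G)=\exp(G)$, and $\e_W(H^r)=\e_W(H)$ for every group $H$. The next lemma is a form of \cite[Lemmas 3.5 and 3.6]{MOSS}.

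\begin{lemma}
\label{lem_link}
Let $d,m\in\N$.
\begin{enumerate}
\item We have $\Dav_{W,m}(G)\le(m-1)d+\s_{W,\le d}(G)$.
\item If some sequence over $G$ of length at least $md-1$ has no $W$-weighted zero-subsum of length less than $d$, then $\Dav_{W,m}(G)\ge md$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, remove a zero-subsum of length at most $d$, and do so $m$ times in succession. For the second part, note that $md-1$ terms cannot contain $m$ disjoint subsums of length at least $d$.
\end{proof}

In Section \ref{sec_rank} we use three standard estimates. For real $0<t\le n$,
\begin{equation}
\label{eq_binom}
\sum_{0\le i\le t}\binom{n}{i}\le\left(\frac{3n}{t}\right)^t .
\end{equation}
If $Y$ is a binomial random variable with mean at most $\lambda$, then the Chernoff bounds (see \cite[Section 2.1]{JLR}) give
\begin{align}
\label{eq_tail}
\Prob(Y\ge t)&\le(3\lambda/t)^t&&\text{for } t\ge\lambda,\\
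\label{eq_chernoff}
\Prob(|Y-\E Y|\ge\theta\lambda)&\le 2\cdot 2^{-\theta^2\lambda/2}&&\text{for } 0<\theta\le 1.
\end{align}

\section{A general upper bound}
\label{sec_upper}

Throughout this section $G$ is a finite abelian group, $W$ is a non-trivial set of weights, and $e=\e_W(G)$. We start with the statement of the main result.

\begin{theorem}
\label{thm_upper}
For all $m,s\in\N$ we have
\[
\s_{W,\le es}(G)\le(e-1)s\,|G|^{1/s}+1
\quad\text{and}\quad
\Dav_{W,m}(G)\le es\left(m-1+|G|^{1/s}\right).
\]
In particular, \eqref{eq_main} holds for each $m\ge2$.
\end{theorem}

Applying \eqref{eq_main} to $G=H^r$ and letting $r$ tend to infinity gives the following corollary. For $H=C_p$ and $W=A$ it is the upper bound in \eqref{eq_moss}.

\begin{corollary}
\label{cor_limit}
Let $H$ be a finite abelian group and let $W$ be a non-trivial set of weights. As $m$ tends to infinity we have, uniformly in $H$ and $W$,
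\[
\limsup_{r\to\infty}\frac{\Dav_{W,m}(H^r)}{r}\lesssim\e_W(H)\log|H|\,\frac{m}{\log m}.
\]
\end{corollary}

The theorem rests on the following inequality. For $G=C_2^r$ it is exactly the Hamming bound for binary linear codes.

\begin{proposition}
\label{prop_hamming}
Let $s\in\N$. If a sequence $g_1\dots g_n$ over $G$ has no $W$-weighted zero-subsum of length at most $es$, then
\[
\sum_{i=0}^{s}\binom{n}{i}\frac{1}{(e-1)^i}\le|G|.
\]
\end{proposition}

The proof uses the rank method for capacities of graphs and digraphs, due to Haemers \cite{Haemers}, Calderbank, Frankl, Graham, Li, and Shepp \cite{CFGLS}, and Alon \cite{Alon}, applied to a directed cycle of length $e$. The additional point is that the length of the resulting zero-subsum is controlled by restricting how often a single vertex of the cycle is used.

\begin{proof}
Choose $w_1,\dots,w_e\in W$ with sum divisible by $\exp(G)$. Let $X=\{0,\dots,e-1\}$. For $j\in X$ let $j^+\in X$ be the residue of $j+1$ modulo $e$, and let $a_j=w_1+\dots+w_j$, where $a_0=0$. Then, for every $j\in X$ including $j=e-1$,
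\begin{equation}
\label{eq_step}
a_{j^+}-a_j\equiv w_{j+1}\pmod{\exp(G)}.
\end{equation}

Let $P$ be the rational matrix indexed by $X\times X$ with $P(j,j)=1$ and $P(j,j^+)=-1$, and with all other entries $0$. Each row has sum $0$, so the rank of $P$ is at most $e-1$. Hence its $n$-th Kronecker power
\[
Q(x,y)=\prod_{i=1}^nP(x_i,y_i),\qquad x,y\in X^n,
\]
has rank at most $(e-1)^n$. All diagonal entries of $Q$ equal $1$.

Let $B$ be the set of those $x\in X^n$ that have at most $s$ coordinates equal to $e-1$, so that
\[
|B|=\sum_{i=0}^s\binom{n}{i}(e-1)^{n-i}.
\]
For $x\in B$ put $c(x)=\sum_{i=1}^na_{x_i}g_i\in G$ and $h(x)=\sum_{i=1}^nx_i\in\Z$.

We assert that if $x,y\in B$ are distinct, $c(x)=c(y)$, and $Q(x,y)\ne0$, then $h(y)>h(x)$. Let $I$ be the non-empty set of indices $i$ with $x_i\neq y_i$. Since $Q(x,y)\neq 0$, we have $y_i=x_i^+$ for $i\in I$. By \eqref{eq_step},
\[
0=c(y)-c(x)=\sum_{i\in I}w_{x_i+1}\,g_i .
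\]
This is a $W$-weighted zero-subsum, and so $|I|>es$. For $i\in I$ the difference $y_i-x_i$ equals $1-e$ if $x_i=e-1$, and it equals $1$ otherwise. As $x\in B$, the first case occurs at most $s$ times. Thus $h(y)-h(x)\ge|I|-es>0$, as asserted.

Now fix $g\in G$ and list the elements of $B_g=\{x\in B\colon c(x)=g\}$ in non-decreasing order of $h$. By the assertion, the submatrix of $Q$ indexed by $B_g\times B_g$ is upper triangular with ones on the diagonal. Therefore $|B_g|\le(e-1)^n$. Summing over $g$ yields $|B|\le|G|(e-1)^n$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_upper}]
Consider a sequence of length $n$ without a $W$-weighted zero-subsum of length at most $es$. If $n\ge s$, then Proposition \ref{prop_hamming} gives
\[
(n/s)^s\le\binom ns\le(e-1)^s|G|,
\]
and thus $n\le(e-1)s|G|^{1/s}$. For $n<s$ the last inequality is obvious. This proves the first bound. In particular $\s_{W,\le es}(G)\le es|G|^{1/s}$, and the second bound follows from Lemma \ref{lem_link} with $d=es$.

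Finally, for $m\ge2$ let $s=\lceil\log|G|/\log(m/\log m)\rceil$. Then $|G|^{1/s}\le m/\log m$, and we obtain \eqref{eq_main}.
\end{proof}

We compare this with the approach via sunflowers. Let $f_e(s)$ be the maximal size of a family of $s$-sets that contains no sunflower with $e$ petals. Under the hypothesis of Proposition \ref{prop_hamming}, the pigeonhole principle gives $\binom ns\le f_e(s)|G|$. The proposition replaces $f_e(s)$ by $(e-1)^s$, which is the trivial \emph{lower} bound for $f_e(s)$. Already for $e=3$ the gain is exponential, since $f_3(s)\ge 10^{s/2-o(s)}$ by \cite{AHS}.

\section{BCH codes and the optimality of the bound}
\label{sec_sharp}

Theorem \ref{thm_upper} involves $G$ and $W$ only through $|G|$ and $\e_W(G)$. We now show that it is asymptotically the best bound of this kind.

\begin{definition}
For integers $N\ge e\ge2$ and $m\ge 1$, let $\M_e(m,N)$ be the maximum of $\Dav_{W,m}(G)$ over all abelian groups $G$ with $|G|\le N$ and all $W\subset\Z$ with $\e_W(G)=e$.
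\end{definition}

\begin{theorem}
\label{thm_sharp}
Fix $e\ge2$. Let $m$ and $N$ tend to infinity in such a way that $\log m/\log\log N\to\infty$, and put $\tau=\log N/\log m$. Then, for each $0<\varepsilon<1$, eventually
\[
em\lceil(1-\varepsilon)\tau\rceil\le\M_e(m,N)\le(1+\varepsilon)\,em\lceil(1+\varepsilon)\tau\rceil .
\]
In particular, if $\tau$ tends to infinity, or to a limit that is not a positive integer, then
\[
\M_e(m,N)\sim e\,m\left\lceil\frac{\log N}{\log m}\right\rceil .
\]
For $e=2$ and $N=2^r$, the same statements hold with $\Dav_m(C_2^r)$ in place of $\M_2(m,N)$.
\end{theorem}

The construction uses two weights. Only one of them acts on the binary part of the group, and a small cyclic factor forces this weight to occur in the proportion $2/e$. For odd $M$ we set
\[
W_{e,M}=\{2,u\},\qquad\text{where } u=(e+1)M+2-e .
\]
Note that $u$ is odd and that $u\equiv2-e\pmod M$.

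\begin{lemma}
\label{lem_weights}
Let $e\ge2$ and let $M>e^2$ be odd.
\begin{enumerate}
\item Let $y_2,y_u\in\N_0$ with $y=y_2+y_u<M/e$ and $2y_2+uy_u\equiv0\pmod M$. Then $y_u=2y/e$.
\item If $\exp(G)=2M$ and $W=W_{e,M}$, then $\e_W(G)=e$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. We have $2y_2+uy_u\equiv 2y-ey_u\pmod M$ and $|2y-ey_u|\le ey<M$.

2. The identity $2u+(e-2)\cdot2=2M(e+1)$ shows $\e_W(G)\le e$. Conversely, suppose that $2M$ divides $2y_2+uy_u$, where $1\le y\le e$. Then $y_u$ is even, and $y_u=2y/e>0$ by the first part. Hence $y=e$.
\end{proof}

\begin{lemma}
\label{lem_bch}
Let $e\ge2$ and $m,s\in\N$. There exist $G$ and $W$ with $\e_W(G)=e$ such that
\[
|G|\le6e^2s\,(2ems)^{s-1}\quad\text{and}\quad\Dav_{W,m}(G)\ge ems .
\]
For $e=2$ one can take an elementary $2$-group and $W=\{1\}$.
\end{lemma}
\begin{proof}
Let $F$ be a field of characteristic $2$ with $ems\le|F|<2ems$. For $x\in F$ let
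\[
b_x=(1,x,x^3,\dots,x^{2s-3})\in\F_2\oplus F^{s-1}.
\]
These are the columns of a parity check matrix of an extended BCH code (see \cite{MS}). Suppose that $\sum_{x\in J}b_x=0$ for a non-empty set $J\subset F$. By repeated squaring, $\sum_{x\in J}x^j=0$ for all $0\le j\le2s-2$, where $0^0=1$. Vandermonde's determinant then shows $|J|\ge2s$. For $e=2$ we take $G=\F_2\oplus F^{s-1}$ and conclude by Lemma \ref{lem_link}.

In general, let $M=2e^2s+1$, $W=W_{e,M}$, and $G=\Z/M\Z\oplus\F_2\oplus F^{s-1}$. The bound on $|G|$ holds, and $\e_W(G)=e$ by Lemma \ref{lem_weights}. Consider the sequence formed by the elements $(1,b_x)$ with $x\in F$. Assume that it has a $W$-weighted zero-subsum of length $k<es$, and let $J$ be the set of those $x$ that receive the weight $u$. The first coordinate and Lemma \ref{lem_weights} give $|J|=2k/e$, so that $0<|J|<2s$. Since $u$ is odd and the other weight is even, the remaining coordinates give $\sum_{x\in J}b_x=0$. This is a contradiction, and Lemma \ref{lem_link} with $d=es$ completes the proof.
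\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
The upper bound follows from \eqref{eq_main}, since $\log(m/\log m)\sim\log m$.

For the lower bound apply Lemma \ref{lem_bch} with $s=\lceil(1-\varepsilon)\tau\rceil$. Eventually $s\le\log N$, so the hypothesis on $m$ gives $\log(2ems)\sim\log m$. As $s-1<(1-\varepsilon)\tau$, the group provided by the lemma satisfies
\[
\log|G|\le O(\log\log N)+(1-\varepsilon+o(1))\log N .
\]
Thus eventually $|G|\le N$, and then $\M_e(m,N)\ge ems$. If $e=2$ and $N=2^r$, we take for $G$ an elementary $2$-group, which then embeds into $C_2^r$.
\end{proof}

In \cite{MOSS} the lower bound in \eqref{eq_moss} is suggested as the likely true growth. Theorem \ref{thm_sharp} shows that for $p=2$ it is the upper bound that gives the true growth in the range where $\log r=o(\log m)$ and $\log m=o(r)$. The $p$-ary BCH codes show that, for every $p$, the lower bound fails to be sharp once $m$ is a large enough power of $r$.

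\begin{proposition}
\label{prop_oddp}
Fix a prime $p$ and a real $\alpha>0$. If $r\to\infty$ and $m=r^{\alpha+o(1)}$, then
\[
\frac{\Dav_{A,m}(C_p^r)}{r}\gtrsim\frac{p}{p-1}\cdot\frac{\alpha}{\alpha+1}\cdot\log p\,\frac{m}{\log m}.
\]
The product of the first two factors exceeds $1$ for $\alpha>p-1$.
\end{proposition}
\begin{proof}
Let $a=\lceil\log_p(2mr)\rceil$ and $t=\lfloor r/(a(p-1))\rfloor$. To each non-zero $x\in\F_{p^a}$ attach the vector of the powers $x^j$ with $1\le j\le pt$ and $p\nmid j$. We obtain $p^a-1\ge mpt-1$ elements of an elementary $p$-group of rank $a(p-1)t\le r$. By taking $p$-th powers, an $\F_p$-linear relation among these vectors extends to all exponents $1\le j\le pt$. By Vandermonde's determinant, a non-trivial relation therefore has more than $pt$ terms. Lemma \ref{lem_link} gives $\Dav_{A,m}(C_p^r)\ge mpt$, and the claim follows from $a\sim(1+1/\alpha)\log_pm$.
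\end{proof}

\section{Some lower bounds for groups of large rank}
\label{sec_rank}

In this section the group $H$ and the weights are fixed, and the rank tends to infinity before $m$ does. BCH codes are too short for this situation. Moreover, a single cyclic factor no longer controls the proportions of the weights, because the subsums are much longer than the exponent. We nevertheless obtain the following counterpart to Corollary \ref{cor_limit}.

\begin{theorem}
\label{thm_rank}
Let $e\ge2$ and $\varepsilon>0$.
\begin{enumerate}
\item There exist a finite abelian group $H$ and a set $W$ with $\e_W(H)=e$ such that, for all sufficiently large $m$,
\[
\liminf_{r\to\infty}\frac{\Dav_{W,m}(H^r)}{r}\ge(1-\varepsilon)\,\frac e2\,\log|H|\,\frac{m}{\log m}.
\]
\item For each sufficiently large prime $p$ there exists a set $W$ with $\e_W(C_p)=e$ such that, for all sufficiently large $m$,
\[
\liminf_{r\to\infty}\frac{\Dav_{W,m}(C_p^r)}{r}\ge(1-\varepsilon)\,\frac e4\,\log p\,\frac{m}{\log m}.
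\]
\end{enumerate}
\end{theorem}

By Lemma \ref{lem_link} it suffices to construct sequences of length $mK$ without weighted zero-subsums of length at most $K$. We view a sequence as the list of columns of a matrix, and we choose the rows at random. Sparse random $0$--$1$ rows were used for zero-sum problems without weights by Bitz, Griffith, and He \cite{BGH}. In the next lemma we use them to prescribe the proportions of the weights, at a negligible cost in rank.

\begin{lemma}
\label{lem_balance}
Let $0<\eta<1$, and let $p$ be a prime that is sufficiently large in terms of $\eta$. Let $W$ be a set of at most three integers, none divisible by $p$, and let $\beta_w\in[0,1]$ for $w\in W$. Suppose that for all $(y_w)\in\N_0^W$, with $y=\sum_wy_w$,
\begin{equation}
\label{eq_rigid}
y\le(\log p)^2\ \text{ and }\ \sum_{w\in W}wy_w\equiv0\pmod p
\quad\text{imply}\quad y_w=\beta_wy\ \text{ for all } w.
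\end{equation}
Let $m\ge9/\eta$ and let $K$ be sufficiently large. Then there is a sequence of length $mK$ over $C_p^a$, where $a\le7\eta K\log m/\log p$, with the following property. If a $W$-weighted zero-subsum has length $k\le K$ and uses the weight $w$ exactly $k_w$ times, then
\begin{equation}
\label{eq_balanced}
k>\eta K\quad\text{and}\quad|k_w-\beta_wk|\le\eta k\ \text{ for all } w\in W.
\end{equation}
\end{lemma}
\begin{proof}
By a pattern we mean a non-empty set of at most $K$ columns together with a weight for each of them. A row annihilates a pattern if the corresponding weighted sum of its entries is $0$ modulo $p$. By \eqref{eq_binom} there are at most $(9m)^K\le m^{2K}$ patterns, and at most $(9m/\eta)^{\eta K}\le m^{2\eta K}$ of them have length at most $\eta K$. Let $a'=\lceil3\eta K\log m/\log p\rceil$.

First choose $a'$ rows uniformly at random in $\F_p^{mK}$. All of them annihilate a given pattern with probability $p^{-a'}\le m^{-3\eta K}$. Hence we can fix these rows so that no pattern of length at most $\eta K$ is annihilated by all of them.

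Next, let $\lambda=(\log p)^2/2$ and $\theta=\eta^2/4$. Consider a random row whose entries are independently $1$ with probability $\lambda/K$ and $0$ otherwise. Fix a pattern of length $k>\eta K$ that violates \eqref{eq_balanced}. Let $y_w$ be the number of ones in the columns of weight $w$, and let $y=\sum_wy_w$. Each $y_w$ is binomial with mean $\lambda k_w/K\le\lambda$.

Suppose that $|y_w-\E y_w|<\theta\lambda$ for all $w$. Then $y\le\lambda+3\theta\lambda\le(\log p)^2$. If the row annihilated the pattern, then \eqref{eq_rigid} would give, for all $w$,
\[
\frac{\lambda}{K}\,|k_w-\beta_wk|\le|\E y_w-y_w|+\beta_w|y-\E y|<4\theta\lambda .
\]
This would mean $|k_w-\beta_wk|<\eta^2K<\eta k$ for all $w$, contrary to the choice of the pattern. So, by \eqref{eq_chernoff}, the row annihilates the pattern with probability at most $6\cdot2^{-\theta^2\lambda/2}$, which is at most $p^{-1/\eta}$ for large $p$.

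For $a'$ independent rows of this kind the probability is at most $p^{-a'/\eta}\le m^{-3K}$. Hence they can be fixed so that none of the patterns under consideration is annihilated by all of them. In total we have used $a=2a'$ rows, and $a\le7\eta K\log m/\log p$ for large $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rank}]
For $e=2$ take $H=C_p$ and $W=A$. Both claims then follow from \cite[Proposition 7.3]{MOSS}, which states that $\Dav_{A,m}(C_p^r)\ge rm\log p/\log(1+m(p-1))$ for all sufficiently large $r$.

Let $e\ge3$. Fix $0<\eta\le1/(4e)$ and put $\gamma=2/e+2\eta$, so that $\gamma<1$. We choose $p$, then $m$, and then $K$ sufficiently large in terms of the preceding parameters. Implied constants depend only on $e$. We prove the two bounds with $O(\eta)$ in place of $\varepsilon$, which suffices.

\smallskip
1. Let $W=W_{e,p}=\{2,u\}$. Neither weight is divisible by $p$, and by Lemma \ref{lem_weights} condition \eqref{eq_rigid} holds with $\beta_u=2/e$ and $\beta_2=1-2/e$. Let $f_1\dots f_{mK}$ be the sequence over $C_p^a$ given by Lemma \ref{lem_balance}.

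Let $b=\lceil(\gamma+\eta)K\log_2m\rceil$. The number of index sets of size at most $\gamma K$ is at most $(3m/\gamma)^{\gamma K}$, which is less than $2^b$. A uniformly random choice therefore shows that there is a sequence $h_1\dots h_{mK}$ over $C_2^b$ in which no non-empty set of at most $\gamma K$ terms has sum $0$.

Assume that the sequence of the pairs $(f_i,h_i)$ has a $W$-weighted zero-subsum of length at most $K$. Let $J$ be the set of indices with weight $u$. Then $0<|J|\le\gamma K$ by \eqref{eq_balanced}, while $\sum_{i\in J}h_i=0$. This is impossible, and so $\Dav_{W,m}(C_p^a\oplus C_2^b)\ge mK$.

Now let
\[
t=\left\lfloor\frac{\gamma\log_2p}{7\eta}\right\rfloor\quad\text{and}\quad H=C_p\oplus C_2^t .
\]
This group does not depend on $m$ or $K$. We have $\e_W(H)=e$ by Lemma \ref{lem_weights}, and $\log|H|=(1+O(\eta))\,t\log2$. For large $r$ take $K=\lfloor rt/((\gamma+\eta)\log_2m)\rfloor$. Then $b\le rt$ and $a\le r$, so $C_p^a\oplus C_2^b$ embeds into $H^r$. Consequently,
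\[
\liminf_{r\to\infty}\frac{\Dav_{W,m}(H^r)}{r}\ge\frac{t\log2}{\gamma+\eta}\cdot\frac{m}{\log m}\ge(1-O(\eta))\,\frac e2\,\log|H|\,\frac{m}{\log m}.
\]

\smallskip
2. Here no weight can vanish on a part of the group, so we separate the weights by their size. Let $M=\lfloor p^{1/2}\rfloor$ and $W=\{w_1,w_2,w_3\}$, where
\[
w_1=1,\qquad w_2=M,\qquad w_3=-(M+e-2).
\]
Let $y_1,y_2,y_3\in\N_0$ with $y_1+y_2+y_3\le M/(2e)$. We claim that
\begin{equation}
\label{eq_digits}
w_1y_1+w_2y_2+w_3y_3\equiv0\pmod p
\iff y_2=y_3\ \text{ and }\ y_1=(e-2)y_3 .
\end{equation}
Indeed, the sum has absolute value less than $p$, so the congruence means $M(y_2-y_3)=(e-2)y_3-y_1$. The right-hand side of this equation has absolute value less than $M$, and the claim follows. By \eqref{eq_digits} we have $\e_W(C_p)=e$, and \eqref{eq_rigid} holds with $\beta_{w_1}=1-2/e$ and $\beta_{w_2}=\beta_{w_3}=1/e$. We start with the $a$ rows provided by Lemma \ref{lem_balance}.

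Put
\[
L=\lfloor p^{1/2-\eta}\rfloor,\qquad\Lambda=(\log p)^2,\qquad d=\gamma K,\qquad
b=\left\lceil\frac{1+2\eta}{1-2\eta}\cdot\frac{d\log m}{\log L}\right\rceil .
\]
Since $p$ is large, $\Lambda L\le M/(2e)$. We add $b$ random rows with independent integer entries. Each entry is non-zero with probability $\rho=(\log L)/d$, and in that case it is uniform in $\{1,\dots,L\}$. Call a row \emph{overloaded} on a set of columns if it has at least $\Lambda$ non-zero entries there. Say that it \emph{separates} two sets of columns if its sums over these sets are distinct integers. We show that, with positive probability, the new rows have both of the following properties.
\begin{enumerate}
\item[(a)] On each set of at most $K$ columns, fewer than $\eta b$ rows are overloaded.
\item[(b)] Any two disjoint sets of columns $I_2,I_3$ with $\eta K/e\le|I_2|+|I_3|\le d$ are separated by more than $\eta b$ rows.
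\end{enumerate}

For (a), fix a set of at most $K$ columns. A row has on average at most $(\log L)/\gamma$ non-zero entries there, so by \eqref{eq_tail} it is overloaded with probability at most $2^{-\Lambda}$. The probability that at least $\eta b$ rows are overloaded is thus at most
\[
2^b\,2^{-\eta\Lambda b}\le L^{-3b/\gamma}\le m^{-3K}.
\]
There are at most $m^{2K}$ sets, so (a) fails with probability at most $m^{-K}$.

For (b), fix $I_2$ and $I_3$ and let $v=|I_2|+|I_3|$. Conditionally on having a non-zero entry in $I_2\cup I_3$, a row fails to separate the two sets with probability at most $1/L$. Hence it fails to separate them with probability at most
\[
(1-\rho)^v+L^{-1}\le2L^{-v/d}.
\]
Since $v/d\ge\eta/e$ and $p$ is large, we have $L^{\eta v/d}\ge4$. So the probability that at least $(1-\eta)b$ rows fail to separate the two sets is at most
\[
2^b\left(2L^{-v/d}\right)^{(1-\eta)b}\le L^{-(1-2\eta)bv/d}\le m^{-(1+2\eta)v}.
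\]
For given $v$ the number of pairs $(I_2,I_3)$ is $2^v\binom{mK}{v}\le(6em/\eta)^v\le m^{(1+\eta)v}$. Thus (b) fails with probability at most $\sum_{v\ge\eta K/e}m^{-\eta v}$, which tends to $0$ as $K$ tends to infinity.

Fix rows satisfying (a) and (b) and reduce them modulo $p$. Assume that the resulting sequence over $C_p^{a+b}$ has a $W$-weighted zero-subsum of length at most $K$, and let $I_j$ be the set of indices with weight $w_j$. By \eqref{eq_balanced} we have $\eta K/e\le|I_2|+|I_3|\le d$. By (a) and (b), some row separates $I_2$ and $I_3$ and is not overloaded on $I_1\cup I_2\cup I_3$. Its sums $y_j$ over the sets $I_j$ satisfy $y_1+y_2+y_3\le\Lambda L\le M/(2e)$ and $y_2\ne y_3$. This contradicts \eqref{eq_digits}.

It follows that $\Dav_{W,m}(C_p^{a+b})\ge mK$. As $\log L\ge(1/2-2\eta)\log p$, we have $a+b\le\kappa K\log m/\log p$ for a constant $\kappa=4/e+O(\eta)$. For large $r$ we take $K=\lfloor r\log p/(\kappa\log m)\rfloor$, so that $a+b\le r$, and the second claim follows.
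\end{proof}

Theorem \ref{thm_rank} concerns specially chosen weights. We add that a factor of order $\e_W(H)$ is present for \emph{every} set of weights. The proof adapts the construction of \cite{BGH} to all lengths at once.

\begin{proposition}
\label{prop_every}
There is an absolute constant $c>0$ such that, for every finite abelian group $H$, every non-trivial set of weights $W$, and every $m\ge2$,
\[
\liminf_{r\to\infty}\frac{\Dav_{W,m}(H^r)}{r}\ge c\,\e_W(H)\,\frac{m}{\log m}.
\]
\end{proposition}
\begin{proof}
Let $e=\e_W(H)$ and let $K$ be large. We construct a $0$--$1$ matrix with $mK$ columns, read modulo $\exp(H)$. Say that a row excludes a set $I$ of columns if it has at least one and at most $e-1$ ones in $I$. By the definition of $e$, such a set $I$ carries no weighted zero-subsum. The all-one row excludes every non-empty set of size less than $e$.

For each $j\ge0$ with $K_j=2^{-j}K\ge e$, consider random rows whose entries are independently $1$ with probability $e/(24K_j)$. Let $K_j/2<|I|\le K_j$. By \eqref{eq_tail}, such a row fails to exclude $I$ with probability at most
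\[
2^{-e/48}+8^{-e}\le\left(2^{-1/24}+8^{-2}\right)^{e/2}\le0.99^{e/2}.
\]
There are at most $(3\cdot2^jm)^{K_j}$ such sets. So $1+O(K_j\log(3\cdot2^jm)/e)$ rows suffice to exclude all of them, with an absolute implied constant. Summing over $j$, we exclude all non-empty sets of size at most $K$ by $O(K\log m/e+\log K)$ rows. For large $K$ this is at most $CK\log m/e$ with $C$ absolute. It remains to take $K=\lfloor er/(C\log m)\rfloor$ and to apply Lemma \ref{lem_link}.
\end{proof}

We combine Corollary \ref{cor_limit} with Proposition \ref{prop_every} and with the lower bound in \eqref{eq_moss}, which applies because $\Dav_{W,m}(C_p^r)\ge\Dav_{A,m}(C_p^r)$. For every prime $p$ and every non-trivial $W$ we get
\[
\max\{\log p,\,c\,\e_W(C_p)\}\,\frac{m}{\log m}\lesssim\limsup_{r\to\infty}\frac{\Dav_{W,m}(C_p^r)}{r}\lesssim\e_W(C_p)\log p\,\frac{m}{\log m}.
\]
By Theorem \ref{thm_rank}, the product on the right cannot in general be replaced by a quantity of smaller order, such as $\e_W(C_p)+\log p$.

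For $W=A$ this is \eqref{eq_moss}, and the factor $2$ between the two sides remains. By Theorem \ref{thm_sharp}, for $p=2$ it cannot be lowered by an estimate that is uniform in $m$ and $r$. Lowering it in \eqref{eq_moss} would have a strong consequence for codes. A $p$-ary linear code of length $n$, codimension $r$, and minimal distance greater than $n/m$ satisfies $n<\Dav_{A,m}(C_p^r)$. Hence a constant $c'<2$ in place of $2$ would imply that long linear codes of relative distance $\delta$ satisfy $r/n\ge(1/c'-o(1))\,\delta\log_p(1/\delta)$ as $\delta\to0$. This would improve the leading term of the Hamming bound, which to our knowledge is an open problem.

\end{document}
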